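\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title[Helical vortex sheets of arbitrary sign]{Global existence of energy-conserving helical Euler flows with vortex sheet data of arbitrary sign}
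\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions of the 3D Euler equations in full space, helical and without swirl, when the initial vorticity is only a finite measure, of arbitrary sign, and the initial velocity has finite energy up to an explicit steady flow. The total variation of the vorticity exceeds its initial value by at most a prescribed $\eps>0$. The energy never exceeds its initial value, and equals it at all but countably many times. This carries the existence theorems of Bronzi, Lopes Filho and Nussenzveig Lopes ($L^p$ vorticity, $p>4/3$) and of Jiu, Li and Niu ($p>1$) to $p=1$ and to vortex sheets. The proof also applies in the plane, where it adds the energy bound to a recent theorem of S. Li.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u=u(t,x)$ and the pressure $p=p(t,x)$ of an ideal fluid filling $\R^3$ obey the Euler equations
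\begin{equation}\label{E}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \di u=0,\qquad u(0,\cdot)=u^0 .
\end{equation}
Smooth solutions conserve energy. Under certain symmetries they also transport a scalar vorticity, whose total variation is then conserved. The vortex sheet problem asks for a global weak solution which keeps these two quantities bounded, assuming only that they are finite initially.

If the vorticity is disregarded, convex integration gives a global weak solution for every $L^2$ datum on the torus. This is due to E. Wiedemann \cite{W}, and it was recently shown in \cite{Adm} that the energy inequality can be imposed too. With control of the vorticity, most of what is known concerns planar flows. J.-M. Delort \cite{D91} treated measures of one sign, and I. Vecchi and S. Wu \cite{VW} integrable vorticities. Very recently S. Li \cite{Li}, building on work of E. Bru\`e, M. Colombo and A. Kumar \cite{BCK}, removed the sign condition for compactly supported vorticity. In \cite{Li} the total variation grows by at most $\eps$, and the theorem does not include an energy inequality. For axisymmetric flows without swirl, Delort \cite{D92} found that the cancellation behind his planar theorem is lost; see \cite{CI} for data close to vortex sheets, and \cite{BW} for convex integration within that symmetry class.

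For helical flows without swirl in a pipe, global well-posedness is due to A. Dutrifoy \cite{Du} for smooth data and to B. Ettinger and E. Titi \cite{ET} for bounded vorticity. In full space, A. Bronzi, M. Lopes Filho and H. Nussenzveig Lopes \cite{BLL} obtained weak solutions for compactly supported vorticity in $L^p$, $p>4/3$, and raised the problem of approaching vortex sheet data. Q. Jiu, J. Li and D. Niu \cite{JLN} reached $L^1\cap L^p$, $p>1$, and the same range has now been obtained outside a cylinder \cite{DLN}; for uniqueness see \cite{GZ}. We know of no helical result for $p=1$ or for measures, even nonnegative ones. The obstacle resembles the axisymmetric one: energy concentrating on a curved vortex line exerts a force which the pressure does not absorb, see \eqref{trace}.

In this article we solve the existence problem for helical vortex sheets of either sign. Suppose that the scalar vorticity $\w^0$ is a finite measure and that $u^0-\alpha u_*$ is square integrable over a period, where $u_*$ is an explicit steady flow which carries the total circulation. Every compactly supported measure in $H^{-1}$ is allowed. Given $\eps>0$, we find a global helical weak solution without swirl such that, for all $t\ge0$,
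\[
\|\w(t)\|_{\cM}\le\|\w^0\|_{\cM}+\eps,\qquad \|u(t)-\alpha u_*\|_{L^2}\le\|u^0-\alpha u_*\|_{L^2},
\]
with equality of the energies outside a countable set of times. If $\w^0\in L^1$, then $\w(t)\in L^1$. To our knowledge the two bounds have not been obtained together, for general signed measures, even in the plane.

The proof uses several existing ideas. Cancelling a stress by the time average of a single fast vortex is the method of \cite{BCK}, and running that vortex over finitely many segments is taken from \cite{Li}. In place of their Lamb--Chaplygin dipole we use thin jets with temporal correctors, as in \cite{BCV,CL}. Our relaxed solutions are a version of the energy-variational solutions of \cite{EL}, and restarting such a solution in order to discard its energy defect is a known device, see \cite{FJL}. What we add is a one-sided Korn inequality for the helical geometry and the following quantitative balance. A defect of size $\mu$ can be removed at a cost $O(\eta\mu)$ in energy and $O(\sqrt\mu/\eta)$ in vorticity, for any small $\eta$. On the other hand, an average of restarted solutions saves an energy of order $\mu/\log^2\mu$ by the time the defect can reach $\mu$.

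The plan is the following. Section \ref{s2} reduces helical fields to the plane. Section \ref{s3} contains the vorticity formulation, the Korn inequality and the relaxed solutions. In Section \ref{s4} we turn relaxed solutions into weak solutions. The main result comes in two versions: with the energy inequality in Section \ref{s5}, and with conservation of energy in Section \ref{s6}.

\section{Preliminaries}\label{s2}

After a dilation we may take the pitch parameter $\kappa$ of \cite{BLL} equal to $1$. Let $\Omega=\R^2\times(-\pi,\pi)$, let $R_\theta$ be the clockwise rotation by $\theta$ about the $x_3$-axis, and set
\[
\xi=(x_2,-x_1,1),\qquad u_*=(0,0,1)-\xi/|\xi|^2 .
\]

\begin{definition}
A vector field $u$ is \emph{helical} if $u(R_\theta x+(0,0,\theta))=R_\theta u(x)$ for all $\theta$, and it is \emph{without swirl} if $u\cdot\xi=0$.
\end{definition}

Let $z=\Pi(x)\in\R^2$ consist of the first two components of $R_{-x_3}x$, and let $(r,\theta)$ be the polar coordinates of $z$. We write $(a_1,a_2)^\perp=(-a_2,a_1)$ and
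\[
b=\sqrt{1+r^2},\qquad g=dr^2+\frac{r^2}{b^2}d\theta^2,\qquad
L=\frac1r\partial_r\Big(\frac r{b^2}\partial_r\Big)+\frac1{r^2}\partial_\theta^2 .
\]
The next lemma is the reduction of \cite{ET} in geometric form.

\begin{lemma}\label{red}
The map $u\mapsto v=d\Pi(u)$ is a bijection from helical fields without swirl onto planar fields. If $u,\Phi$ correspond to $v,Z$, with $\Phi$ smooth, then
\[
u\cdot\Phi=g(v,Z),\qquad \di u=\di_zv,\qquad u\cdot(u\cdot\nabla)\Phi=\tfrac12(\mathcal L_Zg)(v,v),
\]
where $\mathcal L$ is the Lie derivative. If $v=\nabla_z^\perp\Psi$, then $\curl u=(L\Psi)\xi$.
\end{lemma}

\begin{proof}
The coordinates $(z,x_3)$ preserve volume. In them $\xi=\partial_{x_3}$, helical fields are those independent of $x_3$, and the Euclidean metric is $g+b^2(dx_3-r^2b^{-2}d\theta)^2$. A field is without swirl exactly when the form in parentheses vanishes on it. This gives the bijection, the formula for the divergence, and $u\cdot a=g(v,d\Pi(a))$ for every vector $a$. The exterior derivative of this identity of $1$-forms is the formula for the curl. Finally, for smooth $u$,
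\begin{equation}\label{lie}
u\cdot(u\cdot\nabla)\Phi=\tfrac12\Phi(|u|^2)-u\cdot[\Phi,u]=\tfrac12Z(g(v,v))-g(v,[Z,v]),
\end{equation}
which is $\frac12(\mathcal L_Zg)(v,v)$. The resulting identity is algebraic in $u$, so it holds without smoothness.
\end{proof}

We call $\w=L\Psi$ the \emph{scalar vorticity} of $u$. It is a distribution in $z$; if it is a measure, $\|\w\|_{\cM}$ denotes its total variation and $\w_{ac}$, $\w_s$ its absolutely continuous and singular parts. The field $u_*$ has stream function $\phi_*=r^2/2$ and scalar vorticity $\w_*=2b^{-4}$.

As in \cite{DLM}, we use the conformal coordinates
\[
y=z\exp\int_0^r\frac{\sqrt{1+s^2}-1}{s}\,ds .
\]
This is a smooth diffeomorphism of $\R^2$. Since $d|y|/|y|=b\,dr/r$, we have $g=\sigma|dy|^2$ and $dz=J\,dy$, where $\sigma$ is smooth, radial and positive and $J=b\sigma$. From now on, planar derivatives and $L^p$ norms refer to $y$ unless $z$ is indicated. A \emph{test function} is an element of $C_c^\infty(\R^2)$, discs are centered at the origin, and $\rho_\delta$ is a standard even mollifier.

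\section{Vorticity formulation}\label{s3}

\subsection{Biot--Savart law}

Let $\cH$ be the Hilbert space of functions in $H^1_{loc}(\R^2)$, modulo constants, with finite norm $\|\cdot\|$ for the product
\[
\ip\psi\phi=\int g(\nabla_z^\perp\psi,\nabla_z^\perp\phi)\,dz=\int b^{-1}\nabla\psi\cdot\nabla\phi\,dy .
\]
It parametrizes the divergence-free helical fields without swirl in $L^2(\Omega)$, with $\|u\|_{L^2(\Omega)}^2=2\pi\|\psi\|^2$. Test functions are dense in $\cH$: truncate, multiply by logarithmic cutoffs (recall that $b\ge1$) and mollify. For a test function $\phi$ we have $\int\phi\,L\psi\,dz=-\ip\psi\phi$. We set
\[
|\psi|_1=\int|L\psi|\,dz=\|\di(b^{-1}\nabla\psi)\|_{L^1}
\]
if $L\psi$ is an integrable function, and $|\psi|_1=\infty$ otherwise.

\begin{lemma}\label{BS}
Let $\w^0\in H^{-1}(\R^2)$ be a compactly supported measure and let $\alpha=\w^0(\R^2)/2\pi$. There is a unique $\psi^0\in\cH$ with $L\psi^0+\alpha\w_*=\w^0$.
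\end{lemma}

\begin{proof}
Take $\Psi$ smooth and radial, with $\partial_r\Psi=\alpha(r+1/r)$ for $r\ge1$. Then $\Psi-\alpha\phi_*\in\cH$, and $L\Psi$ has compact support and integral $2\pi\alpha$. By Poincar\'e's inequality, $\w^0-L\Psi$ is a bounded functional on $\cH$, and the Riesz theorem applies.
\end{proof}

\begin{lemma}\label{cross}
If $w_n\rightharpoonup0$ in $\cH$ and $|w_n|_1$ is bounded, then $\int b^{-1}|\nabla\psi||\nabla w_n|\,dy\to0$, uniformly for $\psi$ in compact subsets of $\cH$.
\end{lemma}

\begin{proof}
The sequence $\Delta w_n$ is bounded in $L^1_{loc}$. Since the gradient of the Newtonian kernel is locally integrable, $\nabla w_n$ is precompact in $L^1_{loc}$, and so it tends to zero there. This proves the claim for test functions $\psi$. The rest follows by density.
\end{proof}

\subsection{Weak solution}

For smooth $\phi$, let $Z=J^{-1}\nabla^\perp\phi$ be the field $\nabla_z^\perp\phi$ written in the coordinates $y$, and let $Z^r=dr(Z)=-r^{-1}\partial_\theta\phi$. The matrix of $\frac12\mathcal L_Zg$ in the orthonormal frame $\sigma^{-1/2}\partial_{y_i}$ is
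\begin{equation}\label{D}
D\phi=\sym\nabla Z+\tfrac12(Z\cdot\nabla\log\sigma)\Id=J^{-1}\big(\sym\nabla\nabla^\perp\phi+\Gamma\nabla\phi\big),
\end{equation}
where $\Gamma=\Gamma(y)$ is a smooth tensor. Rotations are isometries of $g$, and $Z$ preserves $dz$, which is $b$ times the area element of $g$. Hence
\begin{equation}\label{trace}
D\phi_*=0,\qquad \tr D\phi=-Z(\log b)=-rb^{-2}Z^r .
\end{equation}
For planar flows this trace vanishes, a fact on which the argument of \cite{D91} depends.

Fix $\alpha\in\R$, and let $\bar\psi(r)$ be the mean of $\psi$ over the circle of radius $r$. We define linear functionals of the test function $\phi$ by
\begin{align*}
B(\psi,w)\phi&=\int b^{-1}\,\nabla^\perp\psi\cdot(D\phi)\nabla^\perp w\,dy,\\
K(\psi)\phi&=-\alpha\int\w_*\nabla_z^\perp\psi\cdot\nabla_z\phi\,dz=-8\alpha\int b^{-4}(\psi-\bar\psi)\tr D\phi\,dz,
\end{align*}
and $Q(\psi)=B(\psi,\psi)+K(\psi)$. The second form of $K$ follows from an integration by parts and \eqref{trace}, because $Z^r$ has mean zero on circles. If $v=\nabla_z^\perp\psi$, then $[Z,v]=\nabla_z^\perp(Z(\psi))$. Thus, if $\psi$ is $H^2$ near the support of $\phi$, integration of \eqref{lie} gives
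\begin{equation}\label{vf}
B(\psi,\psi)\phi=-\int L\psi\,\nabla_z^\perp\psi\cdot\nabla_z\phi\,dz,\qquad
Q(\psi)\phi=-\int\w\,\nabla_z^\perp\psi\cdot\nabla_z\phi\,dz,
\end{equation}
where $\w=L\psi+\alpha\w_*$. The following is therefore a weak form of
\begin{equation}\label{vort}
\partial_t\w+\nabla_z^\perp\psi\cdot\nabla_z\w=0,\qquad\w=L\psi+\alpha\w_* .
\end{equation}

\begin{definition}\label{ws}
A \emph{weak solution} of \eqref{vort} on an interval $I$ is a bounded, weakly continuous map $\psi:I\to\cH$ such that, for all test functions $\phi$ and all $s<t$ in $I$,
\begin{equation}\label{weak}
\ip{\psi(t)-\psi(s)}\phi=\int_s^tQ(\psi(\tau))\phi\,d\tau .
\end{equation}
\end{definition}

For a bounded map, weak continuity is a consequence of \eqref{weak}.

\begin{prop}\label{lift}
Let $\psi$ be a weak solution on $[0,\infty)$, and let $u$ be the helical field without swirl whose stream function is $\Psi=\alpha\phi_*+\psi(t,r,\theta-\alpha t)$. Then $u$ is a weak solution of \eqref{E}. That is, $\di u=0$ and
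\begin{equation}\label{weakE}
\int_\Omega(u(t)-u(0))\cdot\Phi\,dx=\int_0^t\!\!\int_\Omega u\cdot(u\cdot\nabla)\Phi\,dx\,d\tau
\end{equation}
for all $t$ and all smooth divergence-free $\Phi$ which are $2\pi$-periodic in $x_3$ and compactly supported in $(x_1,x_2)$.
\end{prop}

\begin{proof}
By \eqref{vf} and density, $B(\psi+\alpha\phi_*,\psi+\alpha\phi_*)\phi=Q(\psi)\phi+\alpha\ip\psi{\partial_\theta\phi}$ for all $\psi\in\cH$. Since $Q$ commutes with rotations, we obtain $\frac d{dt}\ip\Psi\phi=B(\Psi,\Psi)\phi$. By Lemma \ref{red}, this is \eqref{weakE} for $\Phi$ helical without swirl.

Averaging a general $\Phi$ over the screw motions changes neither side of \eqref{weakE}, so we may assume that $\Phi$ is helical. It is then the sum of a field without swirl and a field $f(z)\xi$, both divergence free. The latter contributes nothing, because $u\cdot\xi=0$ and $\nabla\xi$ is antisymmetric.
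\end{proof}

\subsection{A one-sided Korn inequality}

Let
\[
\cT=\{\phi\in C_c^\infty(\R^2):\ D\phi\le\Id\text{ everywhere}\}.
\]
Every test function has a positive multiple in $\cT$. Fix a radial test function $\zeta$ with $\int\zeta\,dy=0$ and $\int\zeta\phi_*\,dy=1$, and put
\[
\hat\phi=\phi-\Big(\int\zeta\phi\,dy\Big)\phi_*,\qquad \hat Z=J^{-1}\nabla^\perp\hat\phi .
\]
Note that $D\hat\phi=D\phi$.

\begin{lemma}\label{korn}
If $\phi\in\cT$, then $D\phi\ge-5\,\Id$. Moreover, on each disc the set $\{\nabla\hat\phi:\phi\in\cT\}$ is bounded in $C^{1/2}$.
\end{lemma}

\begin{proof}
We have $\partial_rZ^r=\frac12(\mathcal L_Zg)(\partial_r,\partial_r)\le1$ and $\tr D\phi\le2$. By \eqref{trace},
\begin{equation}\label{Zr}
-2b^2/r\le Z^r\le r+Z(0)\cdot(\cos\theta,\sin\theta).
\end{equation}
Taking $r=1$ and the direction opposite to $Z(0)$, we find $|Z(0)|\le5$. Hence $\tr D\phi\ge-r(r+5)/(1+r^2)\ge-7/2$. As both eigenvalues are at most $1$, both are at least $-9/2$.

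Identify $\R^2$ with $\mathbb C$ and fix a large disc $U$; all bounds below are uniform in $\phi\in\cT$. The function $\bar\partial Z$ is given by the traceless part of $D\phi$, so it is bounded. Thus $Z=Z'+H$ in $U$, where the Cauchy transform $Z'$ of $1_U\bar\partial Z$ is bounded in $C^{1/2}(\overline U)$ and $H$ is holomorphic. The number $H(0)$ is bounded. By \eqref{Zr}, the real part of the holomorphic function $(H-H(0))/y$ is bounded on $\partial U$, hence in $U$. Consequently there is $c\in\R$ such that $Z-icy$ is bounded in $C^{1/2}$ on the disc of half the radius. Since $iy$ is the field associated with $\phi_*$, the same holds for $\nabla(\phi-c\phi_*)$. Finally, $\int\zeta\phi\,dy-c=\int\zeta(\phi-c\phi_*)\,dy$ is bounded, because $\zeta$ has mean zero.
\end{proof}

For a linear functional $F$ on test functions we set
\[
N(F)=\sup_{\phi\in\cT}F\phi,\qquad\|F\|_*=\sup_{\phi\in\cT}|F\phi| .
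\]
Then $N$ is sublinear and $0\le N(F)\le\|F\|_*\le5N(F)$, since $-\cT/5\subset\cT$. For a symmetric matrix field $S\in L^1$, let $F_S\phi=\int S:D\phi\,dy$, so that $\|F_S\|_*\le C\|S\|_{L^1}$. We will measure errors in the normed space
\[
\cF=\{F=\ip w\cdot+F_S:\ w\in\cH,\ S\in L^1,\ \|F\|_*<\infty\}.
\]
Wirtinger's inequality gives $\int r^{-2}|w-\bar w|^2dz\le\|w\|^2$. As $rb^{-4}\in L^2(dz)$, this and Rellich's theorem show that $w\mapsto b^{-4}(w-\bar w)$ is compact from $\cH$ to $L^1(dz)$. Also, $\|B(\psi,w)\|_*\le5\int b^{-1}|\nabla\psi||\nabla w|\,dy$. Therefore $Q:\cH\to\cF$ is continuous and bounded on bounded sets. Under the hypotheses of Lemma \ref{cross}, and with the same uniformity,
\begin{equation}\label{small}
|\ip\psi{w_n}|+\|B(\psi,w_n)\|_*+\|K(w_n)\|_*\to0 .
\end{equation}

\subsection{Relaxed solutions}

For a distribution $\w$ and a number $k\ge0$, let
\[
m_k(\w)=\sup\Big\{\int\phi\,\w\,dz-k\int|\phi|\,dz:\ \phi\in C_c^\infty,\ |\phi|\le1\Big\}.
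\]
Thus $m_0(\w)=\|\w\|_{\cM}$, and $m_k(\w)=\int(|\w_{ac}|-k)_+dz+\|\w_s\|_{\cM}$ for finite measures. Fix a finite measure $\w^0$ and define
\begin{gather*}
\cV=\{\psi\in\cH:\ m_k(L\psi+\alpha\w_*)\le m_k(\w^0)\text{ for all }k\ge0\},\\
\cV_\eps=\cV+\{w\in\cH:\ |w|_1\le\eps\}.
\end{gather*}
The set $\cV$ is closed and convex. For $\phi\in\cT$, the function
\[
\cG(\psi,\phi)=\|\psi\|^2-Q(\psi)\phi
\]
is convex and continuous in $\psi$, hence weakly lower semicontinuous.

\begin{definition}
A \emph{relaxed solution of level $E$} on $I$ is a weakly continuous map $\psi:I\to\cV$ such that $\|\psi(t)\|^2\le E$ on $I$ and, for all $\phi\in\cT$ and $s<t$ in $I$,
\begin{equation}\label{rel}
\ip{\psi(t)-\psi(s)}\phi\le\int_s^t\big(E-\cG(\psi(\tau),\phi)\big)\,d\tau .
\end{equation}
\end{definition}

\begin{lemma}\label{props}
\begin{itemize}
\item[(i)] A relaxed solution with $\|\psi(t)\|^2=E$ for almost every $t$ is a weak solution.
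\item[(ii)] The level may be raised, and relaxed solutions may be concatenated. A countable convex combination $\sum\beta_k\psi_k$ of relaxed solutions with bounded levels $E_k$ is a relaxed solution of level $\sum\beta_kE_k$.
\item[(iii)] There is $\Lambda=\Lambda(E,\alpha)$ such that $\|\ip{\psi(t)-\psi(s)}\cdot\|_*\le\Lambda|t-s|$.
\item[(iv)] Every sequence of relaxed solutions of level $E$ has a subsequence which converges to one, weakly in $\cH$ and locally uniformly in time.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{rel} to small positive multiples of $\pm\phi$. Item (ii) follows from the definition and the convexity of $\cG$ and $\cV$, and (iii) from $\|\cdot\|_*\le5N$. Item (iv) follows from (iii), the Arzel\`a--Ascoli theorem and Fatou's lemma.
\end{proof}

We need the following result of Ettinger and Titi \cite[Theorem 3.11]{ET}, in the form given in \cite[Section 2.1]{DLM}. \emph{On a disc $U$, for every bounded initial vorticity, the system $\partial_t\w+\nabla_z^\perp\Psi\cdot\nabla_z\w=0$, $L\Psi=\w$, $\Psi|_{\partial U}=0$ has a global distributional solution. The stream function is bounded in $W^{2,q}(U)$ for all $q<\infty$, and $\w$ is transported by a flow which preserves $dz$.}

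\begin{prop}\label{exrel}
Every $\psi^1\in\cV$ is the initial value of a relaxed solution on $[0,\infty)$ of level $\|\psi^1\|^2$.
\end{prop}

\begin{proof}
Let $\w^1=L\psi^1+\alpha\w_*$ and $U_n=\{r<n\}$. The orthogonal projection of $\psi^1$ onto $H_0^1(U_n)\subset\cH$ solves $L\psi+\alpha\w_*=\w^1$ in $U_n$, and it tends to $\psi^1$ by density. Let $\w^1_n$ be a mollification of $\w^1$ in $z$, so fine that the solution $\psi_n^1\in H_0^1(U_n)$ of $L\psi+\alpha\w_*=\w_n^1$ lies within $1/n$ of that projection. By convexity and translation invariance, $m_k(\w_n^1)\le m_k(\w^0)$.

Let $\Psi_n$ be the Ettinger--Titi solution on $U_n$ with initial vorticity $\w_n^1$, and set
\[
\psi_n(t,r,\theta)=\Psi_n(t,r,\theta+\alpha t)-\alpha(r^2-n^2)/2,
\]
extended by zero. Then $\psi_n(0)=\psi_n^1$, and $\psi_n$ solves \eqref{vort} in $U_n$ with a bounded vorticity $\w_n$. In particular it is Lipschitz in time with values in $H_0^1(U_n)$, and testing \eqref{vort} with $\psi_n$ shows that $\|\psi_n(t)\|$ is constant. By \eqref{vf}, relation \eqref{rel} holds with equality and with $E=\|\psi_n^1\|^2$, for $\phi$ supported in $U_n$. If such a $\phi$ satisfies $|\phi|\le1$, then also $\int(\phi\,\w_n(t)-k|\phi|)\,dz\le m_k(\w^0)$. We pass to the limit in both relations as in Lemma \ref{props}(iv).
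\end{proof}

\begin{remark}
If $\w^0\in L^p(dz)$ with $1<p<\infty$, the $\psi_n$ are bounded in $W^{2,p}_{loc}$ and converge strongly in $H^1_{loc}$ along a subsequence. The limit is then already a weak solution with vorticity bounded in $L^p(dz)$. This is the situation of \cite{BLL,JLN}.
\end{remark}

\section{Correction of approximate solutions}\label{s4}

In this section $C$, and the constants implied by $O(\cdot)$, are absolute.

\subsection{Segments}

For a unit vector $e$ we write $D_e\phi=e\cdot(D\phi)e$. By \eqref{D},
\begin{equation}\label{De}
D_e\phi=\partial_e(e\cdot\hat Z)+\tfrac12\hat Z\cdot\nabla\log\sigma .
\end{equation}

\begin{lemma}\label{seg}
Let $F\in\cF$ and $\eps>0$. There are $\nu\in[0,N(F)]$ and a disc $U$ with the following property. For each small $h>0$ there are finitely many points $a_k\in U$, unit vectors $e_k$ and weights $p_k>0$ with sum $1$ such that
\[
\sup_{\phi\in\cT}\Big|F\phi-\nu\sum_kp_k\int_0^1D_{e_k}\phi(a_k+\tau he_k)\,d\tau\Big|\le\eps .
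\]
\end{lemma}

\begin{proof}
For a continuous symmetric matrix field $A$ vanishing at infinity, let $\ell(A)\ge0$ be the supremum of its largest eigenvalue. Then $\ell$ is sublinear and $F\phi\le N(F)\ell(D\phi)$ for every test function. By the Hahn--Banach and Riesz theorems there is a symmetric matrix measure $M$ such that $F\phi=\int D\phi:dM$ and $\int A:dM\le N(F)\ell(A)$ for all $A$. It follows that $M\ge0$ and $\tr M(\R^2)\le N(F)$.

Choose a test function $\chi$ with $0\le\chi\le1$ and $5\int(1-\chi)\,d\tr M\le\eps/4$. Put $M_\delta=\rho_\delta*(\chi M)$ and, for $\phi\in\cT$, $f=\chi(\rho_\delta*\hat\phi-\hat\phi)$. By Lemma \ref{korn} and the last expression in \eqref{D},
\[
\|f\|_{C^1}+\|Df-\chi(\rho_\delta*D\phi-D\phi)\|_{L^\infty}=o(1)\quad\text{as }\delta\to0,
\]
uniformly in $\phi\in\cT$. Writing $F=\ip w\cdot+F_S$, we obtain with the same uniformity
\begin{align*}
F_{M_\delta}\phi-\int\chi D\phi:dM&=Ff+o(1)=F_Sf+o(1)\\
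&=\int(\rho_\delta*(\chi S)-\chi S):D\phi\,dy+o(1)=o(1).
\end{align*}
We may therefore fix $\delta$ with $\|F-F_{M_\delta}\|_*\le\eps/2$.

Replace $M_\delta$ by its averages on the squares of a fine grid, and diagonalize them. With an arbitrarily small error in $L^1$ we get a finite sum $\nu\sum_i\varphi_i\,e_i\otimes e_i$, where $\nu=\int\tr M_\delta\le N(F)$ and the $\varphi_i\ge0$ are step functions with $\sum_i\int\varphi_i=1$. If $h$ is small, replacing $\varphi_i$ by $\int_0^1\varphi_i(\cdot-\tau he_i)\,d\tau$ causes another small error in $L^1$. Hence $F$ is within $3\eps/4$ of
\[
\phi\mapsto\nu\sum_i\int\varphi_i(y)\int_0^1D_{e_i}\phi(y+\tau he_i)\,d\tau\,dy .
\]
For fixed $h$, the inner integrals form an equicontinuous family of functions of $y$ as $\phi$ ranges over $\cT$, by \eqref{De} and Lemma \ref{korn}. We conclude by taking Riemann sums in $y$.
\end{proof}

\subsection{Jets}

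For a smooth vector field $f$ supported in a disc $U$, define $Wf\in\cH$ by
\[
\ip{Wf}\phi=\int f\cdot\nabla\hat\phi\,dy=\int f\cdot\nabla\phi\,dy-\int f\cdot\nabla\phi_*\,dy\int\zeta\phi\,dy .
\]
From this formula and Lemma \ref{korn} we get, for any $\psi\in\cH$,
\begin{equation}\label{W}
\begin{gathered}
\|Wf-\psi\|\le\|b^{1/2}f-b^{-1/2}\nabla\psi\|_{L^2}+C_U\|f\|_{L^1},\\
|Wf|_1\le\|\di f\|_{L^1}+C_U\|f\|_{L^1},\qquad\|\ip{Wf}\cdot\|_*\le C_U\|f\|_{L^1}.
\end{gathered}
\end{equation}
In the next lemma it is essential that $N(F)$ appears with coefficient $1$.

\begin{lemma}\label{jet}
Let $\mu>0$, $0<\eta<1$, $I=[0,T]$, and let $F\in\cF$ satisfy $N(F)\le\mu$. There are $w_n\in C^1(I;\cH)$, vanishing at $0$ and $T$, such that $\ip{\partial_tw_n}\cdot\in C(I;\cF)$, $\sup_I\|\ip{w_n}\cdot\|_*\to0$ and, on $I$,
\begin{gather}
\|w_n\|^2\le N(F)+C\eta\mu,\qquad|w_n|_1\le C\sqrt\mu/\eta,\label{j1}\\
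\|F+\ip{\partial_tw_n}\cdot-B(w_n,w_n)\|_*\le C\eta\mu .\label{j2}
\end{gather}
\end{lemma}

\begin{proof}
Throughout, $\phi\in\cT$, and $o(\cdot)$ refers to $n\to\infty$, uniformly in $t$ and $\phi$.

\emph{The path.} Apply Lemma \ref{seg} with $\eps=\eta\mu$. If $\nu=0$ we take $w_n=0$, so let $\nu>0$. Write $b_k=b(a_k)$ and $J_k=J(a_k)$. We take $h$ so small that $b/b_k$ and $J/J_k$ lie between $(1+\eta)^{-1}$ and $1+\eta$ near the $k$-th segment. Set
\[
c_k=\frac{\sqrt{\nu b_k}}{J_k\eta^2},\qquad d_k=\frac h{c_k}.
\]
After listing each segment a suitable number of times, and doubling the error, we may assume that $p_k=d_k/d$, where $d=\sum d_k$. Choose $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\int\chi^2\ge1-\eta$. Since $|D_e\phi|\le5$,
\begin{equation}\label{mean}
F\phi=\nu\sum_k\frac{d_k}d\int_0^1\chi(\tau)^2D_{e_k}\phi(a_k+\tau he_k)\,d\tau+O(\eta\mu).
\end{equation}

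Let $\lambda=T/(nd)$ and $s=t/\lambda$. Divide $[0,d]$ into consecutive intervals of lengths $d_k$. On the $k$-th one, let $\tau=\tau(s)$ increase linearly from $0$ to $1$, and put $X(s)=a_k+\tau he_k$ and $\chi=\chi(\tau)$. We extend these definitions $d$-periodically in $s$. Thus $dX/dt=c_ke_k/\lambda$, and $\chi$ vanishes near the jumps of $X$. Define
\[
G(s)\phi=\nu\Big(\frac{(\chi^2)'}he_k-\frac{\chi^2}2\nabla\log\sigma(X)\Big)\cdot\hat Z(X).
\]
This has the form $\gamma(s)\cdot\nabla\hat\phi(X(s))$, with $\gamma$ smooth and periodic. Let a bar denote the mean over a period in $s$. An integration by parts in $\tau$, together with \eqref{De} and \eqref{mean}, gives
\begin{equation}\label{Gbar}
\bar G\phi=-F\phi+O(\eta\mu).
\end{equation}
By Lemma \ref{korn} we can fix $\delta>0$, independent of $n$, such that the smooth field $q(s,y)=\gamma(s)\rho_\delta(y-X(s))$ satisfies $|\int q\cdot\nabla\hat\phi\,dy-G(s)\phi|\le\eta\mu$.

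\emph{The perturbation.} Fix once and for all a test function $\Theta$ with $\|\partial_2^2\Theta\|_{L^2}=1$. While $X$ is on the $k$-th segment we use rotated coordinates in which $e_k=(1,0)$, and we set
\[
V=\eta^3\lambda\,\Theta\Big(\frac{y_1-X_1}\lambda,\frac{y_2-X_2}{\eta^2\lambda}\Big),\qquad P=\partial_2V,\qquad A=(\partial_2P)^2 .
\]
These functions are supported within $C\lambda$ of $X$. By scaling, $\int A\,dy=1$ and
\begin{equation}\label{scal}
\begin{gathered}
\|\partial_1P\|_{L^2}\le C\eta^2,\qquad\|\nabla P\|_{L^1}\le C\eta\lambda,\qquad\|\Delta P\|_{L^1}\le C/\eta,\\
\|A\|_{L^2}\le\frac C{\eta\lambda},\qquad\|\nabla A\|_{L^1}\le\frac C{\eta^2\lambda},\qquad\|\partial_1P\|_{L^1}+\|\partial_1^2V\|_{L^1}\le C\eta^3\lambda .
\end{gathered}
\end{equation}
We take $w_n=Wf$, where $f=f_1+f_2+f_3$ and
\[
f_1=\sqrt{\frac\nu{b_k}}\,\chi\nabla P,\qquad f_2=-\frac{\lambda\nu\chi^2}{c_k}\frac AJ\,e_k^\perp,\qquad f_3=-\lambda\int_0^s(q-\bar q)\,ds' .
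\]
The field $f$ is smooth in $(t,y)$, is supported in a fixed disc, and vanishes at $t=0$ and $t=T$. By periodicity, $f_3=o(1)$ in $C^1_y$. Also $\|f\|_{L^1}=o(1)$. By \eqref{W}, it only remains to verify \eqref{j1} and \eqref{j2} for large $n$.

\emph{Energy and vorticity.} From \eqref{scal} and the choice of $c_k$,
\[
\|b^{1/2}f_2\|_{L^2}\le C\eta\sqrt\nu,\qquad\|\di f_2\|_{L^1}\le C\sqrt\nu+o(1),\qquad\|\di f_1\|_{L^1}\le C\sqrt\nu/\eta .
\]
Since $b/b_k=1+O(\eta)$ on the support of $P$, \eqref{W} yields
\[
\|w_n-\sqrt{\nu b_k}\,\chi P\|\le C\eta\sqrt\nu+o(1).
\]
Moreover, $\nabla^\perp P$ differs from $-(\partial_2P)e_k$ by $O(\eta^2)$ in $L^2$. These facts give \eqref{j1}, and also
\begin{equation}\label{quad}
B(w_n,w_n)\phi=\nu\chi^2\int A\,D_{e_k}\phi\,dy+O(\eta\nu)+o(1).
\end{equation}

\emph{The time derivative.} We have
\[
\partial_tf_1=\sqrt{\frac\nu{b_k}}\,\frac{\chi'}{\lambda d_k}\nabla P-\frac{\nu\chi}{J_k\eta^2\lambda}\nabla\partial_1P .
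\]
As $\nabla P$ has mean zero, Lemma \ref{korn} and \eqref{scal} give $\int\nabla P\cdot\nabla\hat\phi\,dy=o(\lambda)$. Next, integrating by parts and using $P=\partial_2V$,
\[
-\int\nabla\partial_1P\cdot\nabla\hat\phi\,dy=\int\Big(\partial_1P\,(\partial_2^2-\partial_1^2)\hat\phi+2\,\partial_1^2V\,\partial_1\partial_2\hat\phi\Big)dy .
\]
The derivatives of $\hat\phi$ on the right are constant multiples of entries of the matrix $\sym\nabla\nabla^\perp\hat\phi=JD\phi-\Gamma\nabla\hat\phi$. The term $JD\phi$ contributes $O(J_k\eta^3\lambda)$. The term $\Gamma\nabla\hat\phi$ is bounded in $C^{1/2}$ and contributes $o(\lambda)$, because $\partial_1P$ and $\partial_1^2V$ have mean zero. Hence
\begin{equation}\label{t1}
\int\partial_tf_1\cdot\nabla\hat\phi\,dy=O(\eta\nu)+o(1).
\end{equation}
For the second field, $\int f_2\cdot\nabla\hat\phi\,dy=(\lambda\nu\chi^2/c_k)\int A\,e_k\cdot\hat Z\,dy$. Using $c_kd_k=h$, and then \eqref{De} and Lemma \ref{korn}, we find
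\begin{equation}\label{t2}
\begin{aligned}
\int\partial_tf_2\cdot\nabla\hat\phi\,dy&=\nu\chi^2\int A\,\partial_1(e_k\cdot\hat Z)\,dy+\frac{\nu(\chi^2)'}h\int A\,e_k\cdot\hat Z\,dy\\
&=\nu\chi^2\int A\,D_{e_k}\phi\,dy+G(s)\phi+o(1).
\end{aligned}
\end{equation}
Finally,
\begin{equation}\label{t3}
\int\partial_tf_3\cdot\nabla\hat\phi\,dy=\bar G\phi-G(s)\phi+O(\eta\mu).
\end{equation}
Adding \eqref{t1}--\eqref{t3}, subtracting \eqref{quad} and using \eqref{Gbar}, we obtain \eqref{j2}.
\end{proof}

\subsection{Iteration}

An \emph{approximate solution} on a compact interval $I$ is a map $\psi\in C(I;\cH)$ which satisfies \eqref{weak} with $Q(\psi)+F$ in place of $Q(\psi)$, for a piecewise continuous \emph{residual} $F:I\to\cF$. Inequalities involving $F$ are understood away from its finitely many jumps.

\begin{prop}\label{iter}
There are absolute constants $C_0\ge1$ and $\eta_0\in(0,1)$ such that the following holds for all $\mu>0$ and $0<\eta\le\eta_0$. Let $\psi$ be an approximate solution with $N(F)\le\mu$ and $\|\psi\|^2+N(F)\le E$ on $I$. Then there is a weak solution $\tilde\psi\in C(I;\cH)$, equal to $\psi$ at the endpoints, such that on $I$
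\[
\|\tilde\psi\|^2\le E+C_0\eta\mu,\qquad\|\tilde\psi-\psi\|+\eta|\tilde\psi-\psi|_1\le C_0\sqrt\mu .
\]
\end{prop}

\begin{proof}
Divide $I$ into finitely many intervals, on each of which $F$ is within $\eta\mu$ of one of its values. Apply Lemma \ref{jet} to that value on each interval, and concatenate the perturbations. Then $\psi'=\psi+w_n$ is an approximate solution with residual
\[
F'=F+\ip{\partial_tw_n}\cdot-B(w_n,w_n)-2B(\psi,w_n)-K(w_n).
\]
For any times $t_n$, the sequence $w_n(t_n)$ satisfies the hypotheses of Lemma \ref{cross}. As $\psi(I)$ is compact, \eqref{small} holds uniformly on $I$. Thus, for $n$ large and an absolute $C_1\ge1$,
\[
\|F'\|_*\le C_1\eta\mu,\qquad\|\psi'\|^2+N(F')\le E+C_1\eta\mu,\qquad\|w_n\|+\eta|w_n|_1\le C_1\sqrt\mu .
\]
Let $\eta_0=1/(4C_1)$. Then $\psi'$ satisfies the hypotheses with $\mu/4$ and $E+C_1\eta\mu$ in place of $\mu$ and $E$, and the step can be repeated indefinitely. The increments are summable in $\|\cdot\|$ and in $|\cdot|_1$, uniformly on $I$, and the residuals tend to zero. Since $Q$ is continuous, the limit is a weak solution. The estimates hold with $C_0=2C_1$.
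\end{proof}

\begin{prop}\label{real}
Let $\mu>0$ and $0<\eta\le\eta_0$. Let $\psi$ be a relaxed solution of level $E$ on $[t_0,t_1]$ such that $\|\psi\|^2\ge E-\mu$ on $(t_0,t_1)$. Then there is a weak solution $\tilde\psi$ on $[t_0,t_1]$, equal to $\psi$ at the endpoints and strongly continuous between them, such that for all $t$
\[
\|\tilde\psi(t)\|^2\le E+4C_0\eta\mu,\qquad\tilde\psi(t)\in\cV_{2C_0\sqrt\mu/\eta}.
\]
\end{prop}

\begin{proof}
Let $\rho$ be a mollifier supported in $(-1,1)$. For a smooth function $\delta$ on $(t_0,t_1)$ with $0<\delta(t)<\min(t-t_0,t_1-t)$, set
\[
\psi_\delta(t)=\int\rho(\tau)\,\psi(t+\tau\delta(t))\,d\tau\in\cV .
\]
We claim that $\delta$ can be chosen so that
\begin{equation}\label{delta}
\Lambda|\delta'|\le\eta\mu,\qquad\|\psi_\delta\|^2\ge E-2\mu .
\end{equation}
Indeed, on each compact subinterval the second inequality holds whenever $\delta(t)$ is below a positive threshold. Otherwise averages over intervals shrinking to an interior time $t$ would converge weakly to $\psi(t)$ and force $\|\psi(t)\|^2\le E-2\mu$. It then suffices to sum a locally finite partition of unity with sufficiently small positive coefficients.

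We have $\psi_\delta(t)=\psi(t_0)+\int k(t,s)(\psi(s)-\psi(t_0))\,ds$ with a smooth kernel $k$. Hence $\psi_\delta$ is smooth with values in $\cH$ and, by Lemma \ref{props}(iii), $F=\ip{\partial_t\psi_\delta}\cdot-Q(\psi_\delta)$ is continuous with values in $\cF$. For $\phi\in\cT$, the Lipschitz function $\ell=\ip\psi\phi$ satisfies $|\ell'|\le\Lambda$ and $\ell'\le E-\cG(\psi,\phi)$ almost everywhere. By Jensen's inequality,
\[
\ip{\partial_t\psi_\delta}\phi=\int\rho(\tau)(1+\tau\delta')\,\ell'(t+\tau\delta)\,d\tau\le E-\cG(\psi_\delta,\phi)+\eta\mu .
\]
This says that $\|\psi_\delta\|^2+N(F)\le E+\eta\mu$, and then $N(F)\le3\mu$ by \eqref{delta}.

Divide $(t_0,t_1)$ into a locally finite family of compact intervals and apply Proposition \ref{iter} on each. We obtain a strongly continuous weak solution $\tilde\psi$ on $(t_0,t_1)$ with the stated bounds. At the division points it equals $\psi_\delta$, which tends weakly to $\psi(t_i)$ as $t\to t_i$. Hence \eqref{weak} extends to the endpoints, with $\tilde\psi(t_i)=\psi(t_i)$.
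\end{proof}

\section{First existence theorem: energy inequality}\label{s5}

\begin{theorem}\label{T1}
Let $u^0$ be a divergence-free helical field without swirl such that $u^0-\alpha u_*\in L^2(\Omega)$ for some $\alpha\in\R$. Assume that its scalar vorticity $\w^0$ is a finite signed measure, and let $\eps>0$. Then \eqref{E} has a global weak solution $u$, helical and without swirl, with $u(0)=u^0$, such that for every $t\ge0$:
\begin{itemize}
\item[(i)] $\|u(t)-\alpha u_*\|_{L^2(\Omega)}\le\|u^0-\alpha u_*\|_{L^2(\Omega)}$;
\item[(ii)] $\|\w(t)\|_{\cM}\le\|\w^0\|_{\cM}+\eps$;
\item[(iii)] $\|\w(t)_s\|_{\cM}\le\|\w^0_s\|_{\cM}$; in particular, $\w(t)$ is integrable if $\w^0$ is.
\end{itemize}
The map $t\mapsto u(t)-\alpha u_*\in L^2(\Omega)$ is weakly continuous, and it is strongly continuous outside a closed countable set.
\end{theorem}

By Lemma \ref{BS}, the theorem applies to every compactly supported measure in $H^{-1}$. This includes the data of \cite{BLL}, balanced or not, and every sheet of square integrable strength on a compact $C^1$ curve.

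\begin{proof}
Let $\psi^0\in\cV$ be the stream function of $u^0-\alpha u_*$, and let $E_0=\|\psi^0\|^2$. We will construct a weak solution of \eqref{vort} starting at $\psi^0$, strongly continuous outside a closed countable set, such that
\begin{equation}\label{goal}
\|\psi(t)\|^2\le E_0,\qquad\psi(t)\in\cV_\eps\qquad\text{for all }t .
\end{equation}
The theorem then follows from Proposition \ref{lift}. Items (ii) and (iii) come from $k=0$ and $k\to\infty$ in the definition of $\cV$.

Let $\cS$ be the set of relaxed solutions on $[0,\infty)$ of level $E_0$ which start at $\psi^0$. It is not empty, by Proposition \ref{exrel}. For integers $k\ge1$ let
\[
t_k=\inf\{t\ge0:\ \|\psi(t)\|^2\le E_0-4^{-k}\text{ for some }\psi\in\cS\}\in[0,\infty].
\]
This sequence is nonincreasing; let $t_*$ be its limit. By definition,
\begin{equation}\label{defect}
\|\psi(t)\|^2>E_0-4^{-k}\qquad\text{for all }\psi\in\cS\text{ and all }t<t_k .
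\end{equation}
Thus every $\psi\in\cS$ has constant norm on $[0,t_*)$. It is therefore strongly continuous there, and it is a weak solution up to time $t_*$ by Lemma \ref{props}(i). If $t_*=\infty$, the proof is complete.

Suppose that $t_*<\infty$. Choose $k_0\ge1/\eta_0$ so large that $t_{k_0}<\infty$ and
\begin{equation}\label{k0}
32C_0^2(k+1)(k+2)2^{-k}\le\eps\qquad\text{for all }k\ge k_0 .
\end{equation}
For $k\ge k_0$, Lemma \ref{props}(iv) and the weak lower semicontinuity of the norm provide $\psi_k\in\cS$ with $\|\psi_k(t_k)\|^2\le E_0-4^{-k}$. Restarting at time $t_k$ by means of Proposition \ref{exrel}, we may assume that $\psi_k$ has level $E_0-4^{-k}$ on $[t_k,\infty)$. Set
\[
\psi=\sum_{k\ge k_0}\beta_k\psi_k,\qquad\beta_k=\frac{k_0}{k(k+1)} .
\]
The weights have sum $1$. By Lemma \ref{props}(ii), $\psi\in\cS$, and for each $k\ge k_0$ it has level $E_0-\beta_k4^{-k}$ on $[t_k,\infty)$. We keep $\psi$ on $[0,t_*]$ and modify it afterwards.

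Let $k\ge k_0$ be such that $t_{k+1}<t_k$. By \eqref{defect}, Proposition \ref{real} applies on $[t_{k+1},t_k]$ with
\[
E=E_0-\beta_{k+1}4^{-k-1},\qquad\mu=4^{-k},\qquad\eta=\frac{\beta_{k+1}}{16C_0}\le\eta_0 .
\]
Here $E+4C_0\eta\mu=E_0$, and $2C_0\sqrt\mu/\eta\le\eps$ by \eqref{k0}. So the resulting weak solution satisfies \eqref{goal}. These solutions agree with $\psi$ at the times $t_k$, and $\psi(t_k)\rightharpoonup\psi(t_*)$. Together with $\psi|_{[0,t_*]}$ they therefore form a weak solution on $[0,T_1]$, where $T_1=t_{k_0}$.

At time $T_1$ this solution equals $\psi(T_1)\in\cV$, and $E_1=\|\psi(T_1)\|^2<E_0$. Fix $\mu>0$ such that
\[
4C_0\eta_0\mu\le E_0-E_1,\qquad2C_0\sqrt\mu/\eta_0\le\eps .
\]
Start from $\psi(T_1)$ a new relaxed solution, of level $E_1$, and follow it until the first time $T_2$ at which its squared norm is at most $E_1-\mu$. By lower semicontinuity, $T_2>T_1$, and $T_2$ is attained if it is finite. In that case let $E_2\le E_1-\mu$ be the squared norm at $T_2$, restart with level $E_2$, and continue in the same way. Each restart lowers the level by at least $\mu$, so some $T_j$ is infinite. We divide the last, unbounded, interval into intervals of unit length. On each of the compact intervals so obtained, Proposition \ref{real} applies with this $\mu$, with $\eta=\eta_0$ and with a level at most $E_1$. Concatenating the resulting weak solutions, we obtain \eqref{goal} on $[T_1,\infty)$.

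Strong continuity can fail only at $t_*$ and at the endpoints of the intervals used above. These times form a closed countable set.
\end{proof}

\section{Second existence theorem: conservation of energy}\label{s6}

The energy missing from the solution of Theorem \ref{T1} can be stored in thin vortices along the axis, at an arbitrarily small cost in vorticity.

\begin{theorem}\label{T2}
The solution in Theorem \ref{T1} can be chosen so that, in addition, equality holds in \textup{(i)} for all but countably many $t$.
\end{theorem}

\begin{proof}
Let $\varphi\in C^\infty(\R)$ be constant on $(-\infty,-2]$ and zero on $[-1,\infty)$, with $2\pi\int\varphi'^2=1$. The test functions $P_n=\sqrt n\,\varphi(n^{-1}\log|y|)$ are supported in $\{|y|\le e^{-n}\}$ and satisfy $\|\nabla P_n\|_{L^2}=1$ and $\|\Delta P_n\|_{L^1}\le Cn^{-1/2}$. Let $w_n=W(b^{-1}\nabla P_n)$. Since $b=1$ at the origin, \eqref{W} gives
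\[
\|w_n\|\to1,\qquad|w_n|_1\to0,\qquad\|\ip{w_n}\cdot\|_*\to0 .
\]
Each $w_n$ is smooth and radial, so $B(w_n,w_n)=0$ by \eqref{vf}.

Let $\psi_1$ be a weak solution satisfying \eqref{goal} with $\eps/2$. It is strongly continuous on an open set $O\subset(0,\infty)$ with countable complement. Let $O_1\subset O_2\subset\cdots$ be compact subsets of $O$ whose interiors cover $O$. Suppose that a weak solution $\psi_j$ has been constructed, strongly continuous on $O$, with $e_j=E_0-\|\psi_j\|^2\ge0$. Choose $a\in C_c^\infty(O)$ such that $a^2<e_j$ on the support of $a$ and $a^2\ge e_j-4^{-j}$ on $O_j$. Cover this support by the interiors of finitely many disjoint compact intervals in $O$ on which $a^2<e_j$.

On these intervals $\psi_j+aw_n$ is an approximate solution with residual
\[
a'\ip{w_n}\cdot-2aB(\psi_j,w_n)-aK(w_n).
\]
By \eqref{small}, the residual tends to zero and $\|\psi_j+aw_n\|^2\to\|\psi_j\|^2+a^2$, uniformly as $n\to\infty$. Apply Proposition \ref{iter} on each interval with $\eta=\eta_0$, and leave $\psi_j$ unchanged elsewhere. For $n$ large we obtain a weak solution $\psi_{j+1}$, strongly continuous on $O$, with $e_{j+1}\ge0$ everywhere, $e_{j+1}\le2\cdot4^{-j}$ on $O_j$, and
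\[
\|\psi_{j+1}-\psi_j\|\le\sqrt{e_j}+2^{-j},\qquad|\psi_{j+1}-\psi_j|_1\le2^{-j-1}\eps .
\]
Hence $\psi_j$ converges in $\cH$, locally uniformly on $O$, and it does not depend on $j$ outside $O$. By dominated convergence the limit satisfies \eqref{weak}. It satisfies \eqref{goal}, and its squared norm equals $E_0$ on $O$.
\end{proof}

The planar case requires only small changes.

\begin{theorem}\label{T3}
Let $u^0\in L^2(\R^2;\R^2)$ be divergence free, let $\curl u^0$ be a finite signed measure, and let $\eps>0$. Then the 2D Euler equations have a global weak solution with the properties stated in Theorems \ref{T1} and \ref{T2}, where $\alpha=0$, $\w=\curl u$ and $\Omega$ is replaced by $\R^2$.
\end{theorem}

\begin{proof}
Take $b=\sigma=J=1$, $y=z$ and $\alpha=0$ throughout, so that \eqref{weak} is the weak form of the 2D Euler equations. Use Yudovich's theorem \cite{Y} in place of \cite{ET}. Only Lemma \ref{korn} needs a new proof. Now $D\phi$ is traceless, so $D\phi\ge-\Id$ on $\cT$. In the definition of $\hat\phi$ subtract also $\sum_i(\int\zeta_i\phi\,dy)\,y_i$, where $\zeta_1,\zeta_2$ are odd test functions with $\int\zeta_iy_j\,dy=\delta_{ij}$. This removes all rigid motions, and the $C^{1/2}$ bound follows from Korn's inequality in $L^4$ and Morrey's embedding. The estimates \eqref{W} are unchanged, and $W(\nabla P_n)$ is still radial because $\int\nabla P_n\,dy=0$.
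\end{proof}

We end by indicating what these theorems leave open. When $t_*<\infty$ our solutions are produced by convex integration. We do not claim that they are limits of smooth or viscous flows, that their vorticity is renormalized, or that it keeps its sign. In particular, the convergence of regularized helical flows with nonnegative vorticity, which would be the literal analogue of \cite{D91}, is not settled here. We also do not know whether one can take $\eps=0$, or whether the exceptional times in Theorem \ref{T2} can be avoided.

\end{document}
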